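\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Noether's problem and the abelianization]{On Noether's rationality problem\\ for a finite group and its abelianization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and $k$ a field. We prove that if the invariant field $k(G)$ of the regular representation is stably rational over $k$, then $k(G^{\ab})$ is rational. We then extend Plans's theorem on $\Q(C_p)$ to arbitrary finite groups and number fields. If $k$ has degree at most $D$ and $k(G)$ is stably rational, the primes $p$ at which $G^{\ab}$ can have rank between $1$ and $r$ form a finite set. This set has $17$, $19$ and $25$ elements for $(D,r)=(1,1)$, $(1,2)$ and $(2,1)$, and its size is asymptotic to $a_rD/\log D$ as $D\to\infty$. For almost all odd $n$, Noether's problem over $\Q$ has a negative answer for every group of order $n$.
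\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$ and a field $k$, put $k(G)=k(x_g:g\in G)^G$, where $G$ acts by $h\cdot x_g=x_{hg}$. \emph{Noether's problem} is to decide whether $k(G)$ is rational (purely transcendental) over $k$, or at least \emph{stably rational}, that is, rational after adjoining finitely many indeterminates. A survey can be found in \cite{Hoshi}.

Confirming a suggestion of Lenstra, Plans \cite{Plans} proved that, for the cyclic group $C_p$ of prime order, $\Q(C_p)$ is rational exactly when $p$ lies in
$$R=\{2,3,5,7,11,13,17,19,23,29,31,37,41,43,61,67,71\}.$$
By \cite{MM}, these are the primes for which $\Q(\zeta_{p-1})$ has class number one. Kang \cite{Kang} showed that the answer is the same over any number field in which $p$ is unramified.

These results concern cyclic groups. The obstruction at the prime $2$ is known to pass to non-abelian groups: Sonn \cite{Sonn} proved that $\Q(G)$ is not stably rational if $G$ maps onto $C_8$, and Hoshi, Kang and Yamasaki \cite{HKY} treated quotients $C_{2^s}$ over other fields of characteristic $0$. Our first result covers all primes and all fields. We write $G^{\ab}=G/[G,G]$.

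\begin{thm}\label{ab}
Let $k$ be a field and $G$ a finite group. If $k(G)$ is stably rational over $k$, then $k(G^{\ab})$ is rational over $k$.
\end{thm}

This makes it possible to ask Lenstra's question for all finite groups at once. For a finite abelian group $A$, put $\rk_{p^s}(A)=\dim_{\mathbb F_p}p^{s-1}A/p^sA$. Given positive integers $D$ and $r$, let $P(D,r)$ be the set of primes $p$ for which there are a number field $k$ and a finite group $G$ such that
$$[k:\Q]\le D,\qquad 1\le \rk_p(G^{\ab})\le r,\qquad k(G)\text{ is stably rational over }k.$$
No assumption is made on the ramification of $p$ in $k$. Both bounds are needed, since $k(C_p)$ is rational when $\zeta_p\in k$, and $\Q(C_p^m)$ is rational for some $m\ge1$ by \cite[Thm.~4.4]{EM}.

\begin{thm}\label{lists}
We have
\begin{align*}
P(1,1)&=R,\\
P(1,2)&=R\cup\{59,79\},\\
P(2,1)&=R\cup\{53,73,89,97,101,109,157,181\}.
\end{align*}
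\end{thm}

The class number one criterion breaks down over quadratic fields. For $k=\Q(\sqrt{157})$ the field $k(C_{157})$ is rational, although the relevant cyclotomic field $\Q(\zeta_{78})$ has class number $2$.

\begin{thm}\label{growth}
Each $P(D,r)$ is finite, and its elements satisfy
\begin{equation}\label{explicit}
\phi(p-1)\le \frac{12}{\log 5}\,Dr\log p,
\end{equation}
where $\phi$ is Euler's function. Moreover, for fixed $r$:
\begin{itemize}
\item[(i)] There is a constant $a_r>0$ such that $|P(D,r)|\sim a_rD/\log D$ as $D\to\infty$.
\item[(ii)] We have $\max P(D,r)\ll D\log D\,\log\log\log D$ for large $D$, and
$$\max P(D,r)\gg \frac{D\log D\,\log\log\log D}{\log\log D}\quad\text{for infinitely many }D.$$
\end{itemize}
\end{thm}

For cyclic $A$, the last equivalence in the next statement is \cite[Cor.~1.2]{Plans}.

\begin{cor}\label{abelian}
Let $A$ be a finite abelian group with $\rk_p(A)\le2$ for every prime $p\notin R$. There is a finite group $G$ with $G^{\ab}\cong A$ and $\Q(G)$ stably rational if and only if $\Q(A)$ is rational, and this happens if and only if:
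\begin{itemize}
\item[(a)] $A$ has no element of order $8$;
\item[(b)] for $p\notin R$, the $p$-part of $A$ is trivial, $C_{59}^2$ or $C_{79}^2$;
\item[(c)] for $p\in R$ and $s\ge2$, the number $\rk_{p^s}(A)$ is a multiple of $p^{s-2}$ if $p\in\{5,7\}$, and of $(p-1)p^{s-2}$ if $p\ge11$.
\end{itemize}
\end{cor}

For instance, if $p>79$, then $\Q(G)$ is not stably rational for any nontrivial $p$-group $G$ generated by two elements, such as a non-abelian group of order $p^3$.

\begin{cor}\label{odd}
For every odd integer $n$ outside a set of natural density $0$, there is no group $G$ of order $n$ such that $\Q(G)$ is stably rational.
\end{cor}

The proof of Theorem \ref{ab} applies Swan's method of units \cite{Swan} to a non-abelian group. It produces an exact sequence of a kind familiar from the study of Picard groups of homogeneous spaces; see for example \cite{CTK}. The use of heights to bound class groups from below is due to Amoroso and Dvornicich \cite{AD}, and it was Plans who applied it to Noether's problem.

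\section{Proofs}

Write $K_d=\Q(\zeta_d)$. We begin by recalling Lenstra's criterion \cite[Main Thm.\ and Rem.~5.7]{Lenstra}. Let $k$ be a field, and fix a generator $\tau_E$ of $\Gal(E/k)$ for each finite cyclic extension $E/k$. Given an odd prime $q\neq\operatorname{char}k$ and $s\ge1$, put $E=k(\zeta_{q^s})$ and $d=[E:k]$, and write $\tau_E(\zeta_q)=\zeta_q^t$. Then $\fa(q^s)=(q,\zeta_d-t)$ is a prime ideal of $\Z[\zeta_d]$ of norm $q$. For a finite abelian group $A$, the field $k(A)$ is rational if and only if it is stably rational, if and only if the following two conditions hold.
\begin{itemize}
\item[(L1)] For each $E$, the ideal $\prod_{k(\zeta_{q^s})=E}\fa(q^s)^{\rk_{q^s}(A)}$ is principal.
\item[(L2)] If $\operatorname{char}k\ne2$ and $\rk_{2^s}(A)>0$, then $k(\zeta_{2^s})/k$ is cyclic.
\end{itemize}

\begin{proof}[Proof of Thm.~\ref{ab}]
Let $k_s$ be a separable closure of $k$, let $\Gamma=\Gal(k_s/k)$, and consider the $\Gamma$-module $\widehat G=\Hom(G,k_s^*)$. We first show that $\widehat G$ has a resolution by two permutation lattices.

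By hypothesis there is a polynomial ring $S=k[x_g\,(g\in G),y_1,\dots,y_m]$, with $G$ fixing the $y_i$, such that the fraction field of $S^G$ is a rational function field $k(z_1,\dots,z_N)$. For $\chi\in\widehat G$, the linear form $u_\chi=\sum_g\chi(g)^{-1}x_g$ satisfies $gu_\chi=\chi(g)u_\chi$. The product $f_0=\prod_\chi u_\chi^{|G|}$ is fixed by $G$ and by $\Gamma$, so it lies in $S^G$. The finitely generated $k$-algebras $S^G[1/f_0]$ and $k[z_1,\dots,z_N]$ have the same fraction field, so they become equal after one element is inverted in each. Thus
$$B:=S^G[1/f]=k[z_1,\dots,z_N][1/h]$$
for some nonzero multiple $f\in S^G$ of $f_0$ and some polynomial $h\neq0$.

Put $M=(k_s\otimes_kB)^*/k_s^*$. By the second description of $B$, the irreducible factors of $h$ over $k_s$ form a $\Z$-basis of $M$ which is permuted by $\Gamma$.

Let $\Lambda$ be the group of $G$-invariant divisors on the affine space $\operatorname{Spec}(k_s\otimes_k S)$ supported on $\{f=0\}$. The sums over the $G$-orbits of irreducible components form a basis $\lambda_1,\dots,\lambda_e$ of $\Lambda$. It is permuted by $\Gamma$, because the actions of $G$ and $\Gamma$ commute. Each $\lambda\in\Lambda$ is the divisor of a unit $u$ of $k_s\otimes_kS[1/f]$, unique up to a scalar. Hence $gu=\chi_\lambda(g)u$ for a character $\chi_\lambda\in\widehat G$.

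The map $\lambda\mapsto\chi_\lambda$ is a homomorphism of $\Gamma$-modules. It is onto, since every $u_\chi$ divides $f$. Its kernel consists of the divisors of the $G$-invariant units, which are the units of $k_s\otimes_kB$. We obtain an exact sequence of $\Gamma$-modules
\begin{equation}\label{seq}
0\longrightarrow M\longrightarrow\Lambda\longrightarrow\widehat G\longrightarrow0.
\end{equation}

Now let $A$ be the largest quotient of $G^{\ab}$ whose order is invertible in $k$, so that $\widehat G=\Hom(A,k_s^*)$. Let $k_s(\Lambda)$ be the fraction field of the group algebra $\bigoplus_{\lambda\in\Lambda} k_st^\lambda$. The groups $\Gamma$ and $A$ act on it by
$$\sigma(bt^\lambda)=\sigma(b)t^{\sigma\lambda},\qquad a(bt^\lambda)=\chi_\lambda(a)\,bt^\lambda\qquad(\sigma\in\Gamma,\ a\in A,\ b\in k_s).$$
These actions commute. By \eqref{seq}, the action of $A$ is faithful and $k_s(\Lambda)^A=k_s(M)$.

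By Galois descent, the $k_s$-span of $t^{\lambda_1},\dots,t^{\lambda_e}$ has a basis $v_1,\dots,v_e$ fixed by $\Gamma$. So $k_s(\Lambda)^\Gamma$ is the rational function field $k(v_1,\dots,v_e)$, and $A$ acts on it through a faithful linear representation over $k$. The same descent, applied to the permutation basis of $M$, shows that $k_s(M)^\Gamma$ is rational over $k$. Therefore
$$k(v_1,\dots,v_e)^A=k_s(M)^\Gamma$$
is rational. The invariant fields of two faithful representations are stably isomorphic (the no-name lemma), so $k(A)$ is stably rational. Hence $A$ satisfies (L1) and (L2). These conditions are the same for $A$ and for $G^{\ab}$, so $k(G^{\ab})$ is rational.
\end{proof}

Let $o(p,d)$ denote the order, in the class group $\Cl(K_d)$, of a prime ideal above $p$. By Lenstra's criterion, Plans's theorem says that $o(p,p-1)=1$ exactly for $p\in R$.

\begin{lem}\label{crit}
A prime $p$ belongs to $P(D,r)$ if and only if $p-1$ has a divisor $d$ with $p-1\le dD$ and $o(p,d)\le r$.
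\end{lem}

\begin{proof}
Given $d$, let $k$ be the subfield of $K_p$ with $[K_p:k]=d$. By Lenstra's criterion, $k(C_p^{o(p,d)})$ is rational.

Conversely, let $k$ and $G$ be as in the definition of $P(D,r)$. If $p-1\le D$, take $d=1$. Otherwise $p$ is odd. Put $E=k(\zeta_p)$ and $d=[E:k]$, so that $d\mid p-1$ and $p-1\le[E:\Q]\le dD$. Suppose that $E=k(\zeta_{q^s})$ for a prime power $q^s\neq p$. If $q\ne p$, then $(p-1)\phi(q^s)\le[E:\Q]\le D\phi(q^s)$. If $q=p$, then $p(p-1)\le[E:\Q]\le D(p-1)$. Both cases contradict $p-1>D$. So the product (L1) attached to $E$ has a single factor, and Theorem \ref{ab} shows that $o(p,d)$ divides $\rk_p(G^{\ab})$.
\end{proof}

Put $c=(\log5)/12$. By \cite[Thm.~1]{AD}, a nonzero element of an abelian number field which is not a root of unity has absolute logarithmic Weil height at least $c$. The next lemma is essentially contained in \cite{AD}; we prove it in the form that we need. A bar denotes complex conjugation and $N$ the absolute norm.

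\begin{lem}\label{height}
{\rm(a)} If $\fa,\fb$ are nonzero ideals of $\Z[\zeta_d]$ in the same class and $\fa\bar\fb\ne\bar\fa\fb$, then $\log N(\fa\fb)\ge c\,\phi(d)$.

{\rm(b)} If $p\equiv1\pmod d$, then $o(p,d)\log p/\phi(d)$ is at least $c$. It is at least $\log(7/2)/8$ if $7\nmid d$, and at least $(\log2)/4$ if $4\mid d$.
\end{lem}

\begin{proof}
(a) Write $\fa\fb^{-1}=(\alpha)$. Then $\alpha/\bar\alpha$ is not a unit, all its conjugates have absolute value $1$, and its denominator divides $\bar\fa\fb$. So its height is at least $c$ and at most $\log N(\fa\fb)/\phi(d)$.

(b) The bounds are trivial for $d\le2$. Let $d\ge3$, $n=\phi(d)$ and $o=o(p,d)$, and write $\fp^o=(\alpha)$ with $\fp$ above $p$. As $p$ splits completely, no nontrivial automorphism of $K_d$ fixes $\fp$. The first bound therefore follows from (a).

If $7\nmid d$, let $\sigma(\zeta_d)=\zeta_d^7$ and $\delta=\alpha^7\sigma(\bar\alpha)$. Then $\delta\equiv(\alpha\bar\alpha)^7\equiv\bar\delta\pmod 7$. Also $\delta\ne\bar\delta$, because $v_\fp(\delta)\ge7o$ and $v_\fp(\bar\delta)\le o$. Hence $7^n\le|N(\delta-\bar\delta)|\le2^np^{8o}$.

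If $4\mid d$, let $\sigma(\zeta_d)=-\zeta_d$ and $\delta=(\alpha\sigma(\bar\alpha))^2$. For $x\in\Z[\zeta_d]$ we have $\sigma(x)\equiv x\pmod2$, so $\delta\equiv(\alpha\bar\alpha)^2\equiv\bar\delta\pmod 4$. Since $\fp$ divides $\delta$ but not $\bar\delta$, we get $4^n\le|N(\delta-\bar\delta)|\le2^np^{4o}$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{lists}]
Lemma \ref{crit} and Plans's theorem give $P(1,1)=R$. By the same lemma, a prime $p\notin R$ lies in $P(1,2)$ if and only if $o(p,p-1)=2$, and in $P(2,1)$ if and only if $o(p,(p-1)/2)=1$. In either case, Lemma \ref{height} shows that $u=2\log p/\phi(p-1)$ satisfies
$$u\ge\frac{\log5}{12},\qquad u\ge\frac{\log(7/2)}8\ \text{ if }7\nmid p-1,\qquad u\ge\frac{\log2}4\ \text{ if }8\mid p-1.$$

The first inequality gives $\phi(p-1)<15\log p$. As $m/\phi(m)\le1+\log m/\log2$ for all $m$, this forces $p<2311$. Then $p-1$ has at most four distinct prime factors, so $\phi(p-1)\ge\frac8{35}(p-1)$, and hence $p<400$. There are $31$ primes $p<400$ outside $R$ which satisfy the first inequality. The second removes $137$, $149$, $191$, $223$, $229$, $271$ and $331$, and the third removes $193$ and $241$. The others are listed below, with the class number $h$ of $K_{p-1}$.
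$$\begin{array}{c|ccccccccccc}
p&47&53&59&73&79&83&89&97&101&103&107\\
h&3&3&8&3&2&121&55&9&55&5&4889\\ \hline
p&109&113&127&131&139&151&157&163&181&199&211\\
h&19&468&7&64&69&11&156&2593&75&2883&13
\end{array}$$
These values are the relative class numbers tabulated in \cite{Wash}. The fields have conductor at most $180$ and degree at most $60$, so their maximal real subfields have class number one by \cite{vdL}.

\smallskip
\emph{The set $P(2,1)$.} If $p\equiv3\pmod4$, then $K_{(p-1)/2}=K_{p-1}$ and nothing new occurs. For $p=53,73,89,97,101,109,181$, the field $K_{(p-1)/2}$ has class number one \cite{MM}. The prime $113$ is not a norm from $\Z[\zeta_{56}]$, since $\sqrt{-14}\in K_{56}$ and $113$ is not of the form $x^2+14y^2$.

This leaves $157$. The class group of $\Q(\sqrt{-39})$ is cyclic of order $4$, so its Hilbert class field $H$ is not abelian over $\Q$. As $K_{78}$ contains $\sqrt{-39}$ and has class number $2$, its Hilbert class field is $HK_{78}$. The prime $157=1+39\cdot2^2$ splits completely in $H$ and in $K_{78}$. Hence $o(157,78)=1$.

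\smallskip
\emph{The set $P(1,2)$.} Here $h$ must be even, so $p\in\{59,79,113,131,157\}$. We have $\Cl(K_{78})\cong C_2$ and, by a result of Kummer, $\Cl(K_{58})\cong C_2^3$ (see \cite{Tateyama}). Thus $59$ and $79$ lie in $P(1,2)$.

For the other three primes, suppose that $\fp^2=(\alpha)$ for one, and hence for every, prime $\fp$ of $K=K_{p-1}$ above $p$. We shall use the standard fact that an element of $\Z_\ell^*$ which is a norm from $\Q_\ell(\zeta_{\ell^j})$ is congruent to $1$ modulo $\ell^j$.

Let $p=113$ and $F=\Q(\sqrt{-7})\subset\Q_2$. Choosing $\fp$ above $1+4\sqrt{-7}$, we get
$$N_{K/F}(\alpha)=\pm(1+4\sqrt{-7})^2\equiv\pm9\pmod{16\Z_2}.$$
This is impossible for a norm from $F(\zeta_{16})\subset K$.

Let $p=157$ and $F=\Q(i)\subset\Q_{13}$, with $i\equiv5\pmod{13}$. Choosing $\fp$ above $11+6i$, we get, for some $j$,
$$N_{K/F}(\alpha)=i^j(11+6i)^2\equiv\pm4\text{ or }\pm7\pmod{13\Z_{13}}.$$
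This is impossible for a norm from $F(\zeta_{13})\subset K$.

Finally let $p=131$. Horie \cite{Horie} proved that $\Cl(K)\cong C_4^2\times C_2^2$, so it suffices to show that the primes above $131$ generate $\Cl(K)$. The cubic subfield of $K$ is $F=\Q(\theta)$, where $\theta$ is a root of $x^3+x^2-4x+1$. It has conductor $13$ and class number one. The unit $\theta$ has signs $(+,+,-)$, so $F$ has units of all signatures. Hence every ideal of $F$ has a totally positive generator, unique up to the square of a unit. There are three primes of $F$ above $5$, modulo which $\theta\equiv2,3,4$.

For an ideal $\fa$ of $K$ prime to $5$, let $\psi(\fa)\in\{\pm1\}^3$ consist of the quadratic residue symbols, at these three primes, of a totally positive generator of $N_{K/F}(\fa)$. The norm of an element of $K$ prime to $5$ is totally positive and is congruent to $1$ modulo $5$. So $\psi$ defines a homomorphism on $\Cl(K)$. The totally positive element $5-\theta$ has norm $131$ and residues $3,2,1$. Therefore the values of $\psi$ at the primes above $131$ are the cyclic permutations of $(-1,-1,1)$, and they generate a group of order $4$.

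Let $E=F(\zeta_5)$. The extension $K/E$ is cyclic of degree $4$, with generator $\tau$, say. It is totally ramified at the unique prime of $E$ above $13$, and unramified elsewhere. The relative class number of $E$ is $4$, by the analytic class number formula (see the tables in \cite{Hasse}). The extension $K^+/E^+$ of maximal real subfields is also totally ramified above $13$, so $h(E^+)$ divides $h(K^+)=1$. Thus $h(E)=4$, and Chevalley's ambiguous class number formula gives
$$|\Cl(K)/(\tau-1)\Cl(K)|=|\Cl(K)^\tau|\le4.$$
As $\psi$ factors through this quotient, the primes above $131$ generate the quotient. They generate a $\tau$-stable subgroup, and $\tau-1$ is nilpotent on the $2$-group $\Cl(K)$. So they generate $\Cl(K)$.
\end{proof}

For Theorem \ref{growth} we use two results of Thorner and Zaman, \cite[Thm.~1.1]{TZ1} and \cite[Thm.~1.1]{TZ2}. Since $|\operatorname{disc}K_d|\le d^{\phi(d)}$, they yield an absolute constant $C$ with the following property. Let $d\ge3$, let $L/K_d$ be an unramified abelian extension with $L/\Q$ Galois, and let $\pi_L(x)$ count the primes up to $x$ which split completely in $L$. Then
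\begin{equation}\label{TZ}
1\le\pi_L(x)\ll\frac{x}{[L:\Q]\log x}\qquad\text{for }x\ge d^{C\phi(d)}.
\end{equation}
We are free to enlarge $C$.

Fix $r$, on which implied constants may now depend. Let $S_d$ be the set of primes $p\equiv1\pmod d$ with $o(p,d)\le r$, and let $S_d(x)$ be the number of them up to $x$. We need a bound which remains valid below the range of \eqref{TZ}.

\begin{lem}\label{tail}
We have $S_d(x)\ll x/(d^3\log x)$, uniformly for $d\ge1$ and $x\ge2$.
\end{lem}

\begin{proof}
We may assume that $d$ is large in terms of $r$. Put $n=\phi(d)$, let $T$ be the subgroup of $\Cl(K_d)$ killed by $r!$, and let $I$ be its index.

We first bound $I$ from below. By Linnik's theorem there is a prime $q\equiv1\pmod d$ with $\log q\ll\log d$. Choose one prime ideal from each of the $n/2$ complex conjugate pairs above $q$, and let $j=\lfloor cn/(3\,r!\log q)\rfloor\le n/4$. The squarefree products of $j$ of the chosen ideals are pairwise distinct modulo $T$, by Lemma \ref{height}(a) applied to their $r!$-th powers. Hence
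$$I\ge\binom{n/2}{j}\ge2^j\ge\exp(d^{3/4}).$$

The class field $L$ of $K_d$ with group $\Cl(K_d)/T$ is Galois over $\Q$, and the primes of $S_d$ split completely in it. So \eqref{TZ} proves the lemma for $x\ge d^{Cn}$.

Let $x<d^{Cn}$. We may assume that $S_d(x)>0$, and then $\log x\ge cn/r$ by Lemma \ref{height}(b). Let $m$ be the least integer with $X:=x^m\ge d^{Cn}$. Then $m\ll\log d$ and $X\le d^{2Cn}$. For a character $\chi$ of $\Cl(K_d)/T$, put
$$W(\chi)=\sum_\fa\chi(\fa)e^{-N\fa/X}=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}L(s,\chi)\Gamma(s)X^s\,ds,$$
where $\fa$ runs over the nonzero ideals of $\Z[\zeta_d]$.

If $\chi\ne1$, then $L(s,\chi)$ is entire, and the convexity bound \cite{Rad} gives
$$|L(\tfrac12+it,\chi)|\le\bigl(d(2+|t|)\bigr)^{O(n)}$$
with an absolute constant. Moving the contour to $\operatorname{Re}s=1/2$, we obtain $|W(\chi)|\le d^{O(n)}X^{1/2}\le Xd^{-n}$, provided that $C$ is large enough.

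For $\chi=1$, take $s=1+1/\log X$. From $e^{-t}\le t^{-s}$ we get $W(1)\le eX\zeta_{K_d}(s)$. Moreover $\log\zeta_{K_d}(s)\le2\sum_{\mathfrak l}N\mathfrak l^{-s}$, and we split this sum over prime ideals according to the rational prime $\ell$ below $\mathfrak l$.
\begin{itemize}
\item If $d=\ell^ad'$ with $a\ge1$ and $\ell\nmid d'$, there are at most $d'$ primes above $\ell$, each of norm greater than $d'$. These $\ell$ contribute $O(\log d)$ in total.
\item The $\ell\nmid d$ with $\ell\not\equiv1\pmod d$ contribute at most $\sum_\ell n/\max(d,\ell^2)\ll\sqrt d$.
\item The $\ell\equiv1\pmod d$ contribute $n\sum\ell^{-s}\ll\log d+\log\log X\ll\log d$. Here we use the trivial bound for $\ell\le d^2$ and the Brun--Titchmarsh inequality for $\ell>d^2$.
\end{itemize}
Thus $W(1)\le X\exp(O(\sqrt d))$. The number of ideals of norm at most $X$ with class in $T$ is therefore at most
$$\frac eI\sum_\chi W(\chi)\le\frac{eW(1)}I+eXd^{-n}\le X\exp(-d^{2/3}).$$

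On the other hand, choose a prime ideal above each $p\in S_d$ with $p\le x$. The products of $m$ of them, with repetitions allowed, give at least $S_d(x)^m/m!$ such ideals. It follows that
$$S_d(x)\le mx\exp(-d^{2/3}/m)\ll x/d^5.$$
This is enough, because $\log x\ll d^2$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{growth}]
Let $p\in P(D,r)$ and let $d$ be as in Lemma \ref{crit}. Lemma \ref{height}(b) gives $\phi(d)\le(r/c)\log p$. Since $\phi(p-1)\le\frac{p-1}d\phi(d)\le D\phi(d)$, we obtain \eqref{explicit}, and with it the finiteness of $P(D,r)$.

(i) For a positive integer $y$, let $N_y(D)$ count the primes $p$ such that $p\in S_d$ and $p-1\le dD$ for some $d\le y$. A prime with $(j-1)D<p-1\le jD$ is counted exactly when it lies in $\bigcup_{j\le d\le y}S_d$. This union has a natural density $\delta_{j,y}$ among the primes, by Chebotarev's theorem for the compositum of the Hilbert class fields of $K_1,\dots,K_y$. Hence, as $D\to\infty$,
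$$N_y(D)\sim b_y\frac D{\log D},\qquad\text{where }b_y=\sum_{j\le y}\delta_{j,y}.$$
Note that $1=b_1\le b_2\le\cdots$. By Lemmas \ref{crit} and \ref{tail},
$$0\le|P(D,r)|-N_y(D)\le\sum_{d>y}S_d(dD+1)\ll\frac D{y\log D},$$
uniformly for $y\ge1$ and $D\ge2$. Taking $y=1$ shows that the sequence $b_y$ is bounded. Letting $y\to\infty$ gives (i), with $a_r=\lim b_y$.

(ii) For large $p\in P(D,r)$, the bound $\phi(d)\ll\log p$ and the classical estimate $d/\phi(d)\ll\log\log 3d$ give $d\ll\log p\,\log\log\log p$. Together with $p-1\le dD$, this implies first that $\log p\ll\log D$, and then the upper bound.

For the lower bound, let $d$ be the product of all primes up to $z$, with $z\to\infty$. Then $d/\phi(d)\gg\log\log d$ by Mertens's theorem. Let $p$ be the least prime which splits completely in the Hilbert class field of $K_d$, and put $D=(p-1)/d$. Then $p\in P(D,1)\subseteq P(D,r)$. By Lemma \ref{height}(b) and \eqref{TZ},
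$$c\,\phi(d)\le\log p\le C\phi(d)\log d.$$
So $D\to\infty$, $\log D\sim\log p$ and $\log\log D\sim\log d$. We conclude that
$$\frac pD>d\gg\phi(d)\log\log d\gg\frac{\log D\,\log\log\log D}{\log\log D},$$
as required.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{abelian}]
The first equivalence follows from Theorem \ref{ab}. Over $\Q$, condition (L2) is (a), and (L1) says that $o(p,\phi(p^s))$ divides $\rk_{p^s}(A)$ for all odd primes $p$ and all $s\ge1$. For $p=3$ these orders are $1$, since the prime above $3$ is generated by $3$ or by $1-\zeta_{3^{s-1}}$. For $s=1$, the order is $1$ if $p\in R$, is $2$ if $p\in\{59,79\}$, and exceeds $2$ otherwise, by Theorem \ref{lists}.

Now let $p\ge5$ and $s\ge2$, and put $t=o(p,\phi(p^s))$ and $e=(p-1)p^{s-2}$. It is enough to prove that $t=p^{s-2}$ for $p\le7$, and that $e\mid t$ for $p\ge11$, with equality if $p\in R$.

Let $K=K_{p-1}$ and $L=K_{\phi(p^s)}=K(\zeta_{p^{s-1}})$. The extension $L/K$ is cyclic of degree $e$, with generator $\tau$, say, and it is totally ramified at every prime above $p$. Let $\fP$ be a prime of $L$ above $p$, write $\fP^t=(\alpha)$, and put $\gamma=\alpha/\bar\alpha$. Then $v_\fP(\gamma)=t$. The element $\tau(\gamma)/\gamma$ is a unit all of whose conjugates have absolute value $1$, so it is a root of unity. As $\tau-1$ acts bijectively on the $p^{s-1}$-th roots of unity, we may multiply $\gamma$ by one of them so that $(\tau(\gamma)/\gamma)^{p-1}=1$. Then $\gamma^{p-1}\in K$. Hence $e\mid(p-1)t$, that is, $p^{s-2}\mid t$.

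If $p\ge11$, then $K$ has at least four primes above $p$, so $\gamma^{p-1}$ is a unit at one of them. At that prime the Kummer extension $K(\gamma)/K$ is both unramified and totally ramified. So $\gamma\in K$ and $e\mid t$.

Conversely, $\fP^e$ is extended from $K$, so it is principal if $p\in R$. For $p=5$ or $7$, the ideal $\fP^{p^{s-2}}$ is extended from $K_{20}$ or $K_{42}$, and these fields have class number one \cite{MM}.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{odd}]
Suppose that $n$ has a prime factor $p\notin R$ with $p^2\nmid n$ and $\gcd(n,p-1)=1$. In a group $G$ of order $n$, a Sylow $p$-subgroup is then central in its normalizer. Burnside's transfer theorem gives $\rk_p(G^{\ab})=1$, and so $\Q(G)$ is not stably rational by Theorem \ref{lists}. It remains to show that almost all odd $n$ have such a factor.

Let $\varepsilon>0$, and let $w(p)$ be the sum of $1/q$ over the odd primes $q\mid p-1$. Let $m$ be the product of the odd primes up to $z$. If $p\equiv-1\pmod m$, only primes $q>z$ occur in $w(p)$. Using the Brun--Titchmarsh inequality for $q\le\sqrt x$ and the trivial bound for $q>\sqrt x$, we find that, for $x$ large in terms of $z$,
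$$\sum_{\substack{p\le x\\p\equiv-1\ (\mathrm{mod}\ m)}}w(p)\ll\frac{x}{z\,\phi(m)\log x}+\sqrt x,$$
with an absolute constant. So the mean of $w(p)$ in this progression is $O(1/z)$. Taking $z$ large, we see that the primes with $w(p)<\varepsilon$ have positive lower density among all primes. Hence there is a finite set $Q$ of such primes, all greater than $71$ and $1/\varepsilon$, with $\prod_{p\in Q}(1-1/p)<\varepsilon$.

The proportion of odd integers with no factor in $Q$ is less than $\varepsilon$. Among the odd $n$ whose least factor in $Q$ is $p$, the proportion with $p^2\mid n$ or $\gcd(n,p-1)>1$ is at most $1/p+w(p)<2\varepsilon$. So the exceptional integers have upper density at most $3\varepsilon$.
\end{proof}

\begin{rem}
Okazaki \cite{Okazaki} has recently raised the constant $c$ to its optimal value $(\log7)/12$. We have not used this; it allows $\log5$ to be replaced by $\log7$ in \eqref{explicit}. We do not know the true order of growth of $\max P(D,r)$ in $r$.

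The two bounds in Theorem \ref{growth}(ii) differ by a factor $\log\log D$, which we have not been able to remove. A Mersenne prime $p=2^d-1$ is the norm of $2-\zeta_d$, so it lies in $P((p-1)/d,1)$. Thus an upper bound $o(D\log D)$ would imply that there are only finitely many Mersenne primes.
\end{rem}

\begin{rem}
The converse of Theorem \ref{ab} is false. The generalized quaternion group of order $16$ has abelianization $C_2^2$, and Serre showed that its invariant field over $\Q$ is not stably rational \cite[Thm.~34.7]{GMS}. We have not decided whether the converse holds when all Sylow subgroups are cyclic, for example for the dihedral group of order $94$ over $\Q$.
\end{rem}

\end{document}
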